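\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\En}{{\cal E}}
\newcommand{\ev}{{\sf e}}
\begin{document}

\begin{center}
{\Large\bf How Fast Does an Effective Lagrangian Diverge?\\[2pt]
From Gauge Fields to Cosmology}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We integrate out a Dirac fermion of mass $m$ and study the series
$\sum_D c_D m^{4-D}$, where $c_D$ is the total contribution of the operators of
dimension $D$ on a given background. Such series are expected to diverge
factorially, on the evidence of solvable examples and semiclassical arguments.
We prove the following for spatially homogeneous backgrounds with arbitrary
smooth time dependence that switches off at early and late times. No weak-field
or genericity assumption is made.

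1. For every Abelian or non-Abelian pulse,
$\limsup(|c_D|/D!)^{1/D}=1/(4T)$, where $T$ is the half-width of the strip in
which the potential is a bounded analytic function of time.

2. The series diverges even when $T=\infty$. The slowest possible growth is
$D!\,(\lambda/\log D)^D$ with $\lambda>0$. In QED, $\lambda$ is exactly one
quarter of the highest frequency in the pulse.

3. In every non-static, spatially flat universe of this kind the growth is fully
factorial: $\limsup(|c_D|/D!)^{1/D}$ is at least an absolute constant times the
maximal Hubble rate.

In all cases $c_D>0$ for all large even $D$.
\end{abstract}

\section{Introduction}

Integrating out a heavy particle produces local operators of every dimension.
Zhitnitsky \cite{Z}, building on Shifman's analysis of the operator product
expansion \cite{Shifman}, argued that the resulting series is asymptotic, with
factorial coefficients, in almost any theory. His main argument was that heavy
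pairs are created at an exponentially small rate, and that a dispersion relation
converts this rate into factorial growth. His explicit example was QED in a
constant field.

More examples are now understood. Dunne and Hall \cite{DH} and Dunne and Harris
\cite{DHa} found the large-order behavior for the solvable ${\rm sech}^2$
profile. Conzinu and Ueda \cite{CU} obtained constraints on the coefficients in
constant backgrounds. Factorial growth occurs in tree-level models in de Sitter
and accelerating universes \cite{DGMP}, and Dorigoni et al.\ \cite{DENP} argue
that it should accompany particle production in general. For analytic metrics
there are factorial \emph{upper} bounds on heat kernel coefficients \cite{LLT}.

To prove divergence one needs a \emph{lower} bound, and this is where the
argument of \cite{Z} is incomplete. Different operators of the same dimension
can cancel, and pair creation can be suppressed by interference. There are
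electric pulses that create no pairs at a chosen momentum \cite{KS}. It has been
argued that this cannot happen at all momenta \cite{V}, but for scalar couplings
it can. Take a scalar field with squared mass $m^2+2\mu^2{\rm sech}^2\mu t$.
The mode equation is reflectionless \cite{KM}, and the phase of each mode is
proportional to $\arctan(\mu/\sqrt{p^2+m^2})$. The renormalized series then
\emph{converges} for $m>\mu$. A general theorem must therefore use the form of
the coupling.

We prove such a theorem for gauge and gravitational couplings. A Dirac mode of
momentum $p$ has the Hamiltonian
\begin{equation}\label{H}
H=\alpha\cdot(p-A(t))+\beta m\qquad\hbox{or}\qquad
H=\alpha\cdot p/a(t)+\beta m .
\end{equation}
By a \emph{pulse} we mean three Hermitian $N\times N$ matrices $A_i(t)$, not all
identically zero, such that $A(-\infty)=0$, the matrices $A_i(+\infty)$ commute,
and $E=-\dot A$ is a Schwartz function. Amplitude, polarization and color
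orientation are arbitrary. By a \emph{universe} we mean a non-constant scale
factor with $\inf a>0$ and $\dot a$ Schwartz.

Let $\Gamma(m)\sim\sum_{D>4}c_Dm^{4-D}$ be the effective action per unit
comoving volume, with the operators of dimension at most four subtracted. It is
defined in (\ref{Gamma}) below. Put
\begin{equation}
\gamma=\limsup_{D\to\infty}\Big(\frac{|c_D|}{D!}\Big)^{1/D},\qquad
\lambda=\limsup_{D\to\infty}\;(\log D)\Big(\frac{|c_D|}{D!}\Big)^{1/D}.
\end{equation}
For a pulse, let $T\in[0,\infty]$ be the supremum of those $y$ for which $A$
extends to a bounded holomorphic function on $|\im t|<y$. Let $\Omega$ be the
supremum of the frequencies in the Fourier transform of $E$. Let $\Omega_2$ be
the same quantity for the three functions $\partial_t\tr A_i^2$. These are
Schwartz functions and are not all zero, so $0<\Omega_2\le\infty$.

\medskip\noindent
{\bf Theorem 1.} {\it For every pulse, $\gamma=1/(4T)$.}

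\medskip\noindent
{\bf Theorem 2.} {\it For every pulse, $0<\Omega_2/8\le\lambda\le\Omega/4$.
For $N=1$, $\lambda=\Omega/4$.}

\medskip\noindent
{\bf Theorem 3.} {\it For every universe,
$\gamma\ge2^{-14}\max_t|\dot a/a|>0$.}

\medskip
For comparison, the constant-field series of \cite{Z} grows like $(D/2)!$ when
it is indexed by dimension. Every pulse gives faster growth than that.

Several tools in the proof are classical, and we identify them as they appear.
To our knowledge the lower bounds for arbitrary backgrounds, and hence the exact
rates, are new. They come from comparing fermions of different velocities. A
background may be transparent at one velocity, but it cannot be transparent, or
even too nearly so, at all of them.

Section 2 derives a positive sum rule for $c_D$ and proves Theorems 1 and 2.
Section 3 collects the consequences and then treats cosmology.

\section{Basic results}

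\subsection{The main idea: a dispersion relation at fixed velocity}

Write $(p,m)=\omega(v,v_4)$ with $v^2+v_4^2=1$ and $v_4\ge0$. We hold the
velocity $v$ fixed and continue in $\omega=1/z$. Below, $C$ denotes constants
independent of $t$, $v$, $\omega$ and the order of the expansion. The radius
$\rho\ge1$ is fixed and large, and depends only on the background.

\paragraph{a) The mode equation.}
In both cases of (\ref{H}), $H=\omega(X+\beta v_4)$, where
$X=\alpha\cdot(v-zA)$ or $X=\alpha\cdot v/a$ anticommutes with $\beta$. The
Foldy--Wouthuysen matrix
\[
W=\frac{\En+v_4+\beta X}{\sqrt{2\En(\En+v_4)}},\qquad \En=\sqrt{X^2+v_4^2},
\]
satisfies $WHW^{-1}=\omega\beta\En$. It is holomorphic near $z=0$, uniformly in
$t$ and $v$, and unitary for real $z$. With $\beta={\rm diag}(1,-1)$, the spinor
$\chi=W\psi$ obeys
\[
i\dot\chi=(\omega\beta\En+i\dot WW^{-1})\chi
\equiv\begin{pmatrix}M_+&B_+\\ B_-&M_-\end{pmatrix}\chi .
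\]
Here $\En$ is block diagonal, and $\En_0=\En|_{z=0}$ is a positive scalar bounded
away from zero. Both $\dot\En$ and $\dot W$ are Schwartz in $t$. The subspace
$\chi_+=x\chi_-$ is carried along by the evolution if
\begin{equation}\label{ric}
i\dot x=M_+x-xM_-+B_+-xB_-x .
\end{equation}
Equation (\ref{ric}) has a unique formal solution $\sum_{k\ge1}x_k(t,v)z^k$,
because at each order it expresses $2\En_0x_{k+1}$ through lower coefficients.
All the $x_k$ are Schwartz in $t$.

We next construct true solutions. The Taylor coefficients of $\En$ in $z$ are
Hermitian, and $|\im\omega^{-j}|\le j|\im\omega||\omega|^{-j-1}$. Hence the
matrix $\im(\omega\En)$ has the sign of $\im\omega$ for $|\omega|\ge\rho$. It
follows that the propagator of $i\dot r=M_+r-rM_-$ is uniformly bounded forward
in time for $\im\omega\le0$, and backward in time for $\im\omega\ge0$. By
Gronwall's inequality this remains true if terms integrable in $t$ are added to
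$M_\pm$.

Put $x=\sum_{k\le k_0}x_kz^k+r$. Then $r$ obeys a linear equation of the type
just described, with the additional term $-rB_-r$ and a source of $L^1$ norm
$O(|z|^{k_0})$. For $\im\omega\le0$ and large $|\omega|$, the integral equation
started at $t=-\infty$ is a contraction on a ball of radius $O(|z|^{k_0})$ in
the supremum norm. The solution does not depend on $k_0$, since the difference
of two solutions vanishes at $-\infty$ and has a bounded forward propagator.

We thus have a solution $x^{\rm in}$ for $\im\omega\le0$, $|\omega|\ge\rho$,
which vanishes at $t=-\infty$. In the same way we have a solution $x^{\rm out}$
for $\im\omega\ge0$, $|\omega|\ge\rho$, which vanishes at $t=+\infty$. Both have
norm at most $1$. They are holomorphic in $\omega$ and continuous up to the
boundary, and they have the same expansion $\sum x_kz^k$, uniformly in $t$, $v$
and $\arg\omega$.

\paragraph{b) The effective action.}
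For $\omega>0$ the solution $x^{\rm in}$ describes the evolving Dirac sea, on
which $i\dot\chi_-=(M_-+B_-x^{\rm in})\chi_-$. The vacuum amplitude of the mode
is the determinant of this evolution. With the free phases removed it equals
$e^{iw}$, where
\[
w(\omega,v)=-\int dt\,\tr\big(M_--M_-^{\rm as}+B_-x^{\rm in}\big)
\sim\sum_{k\ge-1}w_k(v)\,\omega^{-k}
\]
and $M_-^{\rm as}(t)=M_-(\pm\infty)$ for $\pm t>0$. The term $w_k$ collects the
operators of dimension $k+1$. The usual adiabatic subtraction gives, for
$m\ge\rho$,
\begin{equation}\label{Gamma}
\Gamma(m)=\int\frac{d^3p}{(2\pi)^3}\Big(w-\sum_{k\le3}w_k\omega^{-k}\Big),
\qquad
c_D=\int_{|v|<1}\frac{d^3v}{(2\pi)^3}\,v_4^{D-6}\,w_{D-1}(v).
\end{equation}
The formula for $c_D$ follows from $\omega=m/v_4$ and
$d^3p=m^3v_4^{-5}d^3v$.

For real $\omega$, unitarity says that
$\chi_-^\dagger(1+x^{{\rm in}\dagger}x^{\rm in})\chi_-$ is constant. Therefore
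\begin{equation}\label{L}
L(\omega,v)\equiv2\im w
=\lim_{t\to\infty}\log\det(1+x^{{\rm in}\dagger}x^{\rm in})
=-\log\det(1-b^\dagger b)\ge0,
\end{equation}
where $b$ is the off-diagonal block of the scattering matrix. Every $x_k$
vanishes at $t=+\infty$, so $L$ decreases faster than any power of $|\omega|$.
In particular the $w_k$ are real.

Conjugation by $\gamma_5$ maps $H(-\omega,v)$ to $H(\omega,-v)$. The two
off-diagonal blocks of a unitary matrix have the same singular values, so
$L(-\omega,v)=L(\omega,-v)$.

\paragraph{c) The sum rule.}
Suppose that $F$ is holomorphic in the two halves of $|\omega|>\rho$, continuous
up to their boundaries, and has the same uniform expansion
$\sum F_k\omega^{-k}$ in both. Cauchy's theorem gives
\begin{equation}\label{cauchy}
F_k=\frac1{2\pi i}\int_{|\omega|>\rho}\omega^{k-1}
\big[F(\omega-i0)-F(\omega+i0)\big]d\omega+O(\rho^k).
\end{equation}
The integral is over real $\omega$, and the last term comes from the circle
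$|\omega|=\rho$. Take $F=w$ below the axis and $F=\overline{w(\bar\omega)}$
above it. The jump is $iL$. For odd $D$ the contributions of $\pm\omega$ cancel
after integration over $v$, so $c_D=O(\rho^D)$ and these orders play no role.
For even $D\ge6$ we obtain
\begin{align}
c_D&=\int\frac{d^3v}{(2\pi)^4}\,v_4^{D-6}
\int_{|\omega|>\rho}\omega^{D-2}L\,d\omega+O(\rho^D)\label{sum}\\
&=\frac2\pi\int_\rho^\infty m^{D-5}\,\im\Gamma(m)\,dm+O(\rho^D).\label{sum2}
\end{align}
In the second line, the region $|\omega|v_4<\rho$ has been absorbed in the error
term. At fixed $v$ this is a trace identity of the Zakharov--Faddeev type
\cite{ZF}. Ageeva and Stepanov \cite{AS} have recently used such identities as
sum rules for cosmological particle production, and related them to the in--out
action.

\paragraph{d) A local bound.}
For real $\omega$, the difference $r=x^{\rm in}-x^{\rm out}$ satisfies
\[
i\dot r=(M_+-x^{\rm in}B_-)r-r(M_-+B_-x^{\rm out}).
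\]
Its propagator is bounded in both directions. Comparing with $t=+\infty$ and
using (\ref{L}), we find $\|r(t)\|\le C\sqrt L$ for all $t$. Now (\ref{cauchy})
and the Schwarz inequality give
\[
\|x_k(t,v)\|^2\le C\int_{|\omega|>\rho}\omega^{2k}L\,d\omega+C\rho^{2k}.
\]
We integrate over $v$ and use (\ref{sum}) with $D=2k+2$. For $k\ge2$,
\begin{equation}\label{local}
\int d^3v\;v_4^{2k-4}\,\|x_k(t,v)\|^2\le C\mu_k^2,\qquad
\mu_k^2\equiv|c_{2k+2}|+\rho^{2k}.
\end{equation}
By Stirling's formula,
\begin{equation}\label{mu}
\limsup(\mu_k/k!)^{1/k}\le2\gamma,\qquad
\limsup\,(\log k)(\mu_k/k!)^{1/k}\le2\lambda .
\end{equation}

{\bf A single coefficient of the effective action thus bounds an entire order of
the adiabatic expansion, at every time.} It remains to show that these local
coefficients cannot all be small.

\subsection{Recovering the field from the series}

For the rest of Section 2 the background is a pulse. In this subsection and the
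next we assume $\gamma<\infty$.

\paragraph{a) A pointwise bound at small velocity.}
Write $H=\omega h+V$, where $h=\alpha\cdot v+\beta v_4$ and $V=-\alpha\cdot A$.
Let $P_\pm=(1\pm h)/2$. The subspaces of Section 2.1 can also be written as
graphs $P_+\psi=\xi P_-\psi$, with $\xi=P_+\xi P_-$. Then
\begin{equation}\label{ric2}
i\dot\xi=2\omega\xi+P_+VP_-+P_+V\xi-\xi VP_--\xi V\xi .
\end{equation}
The matrix $W|_{z=0}$ is constant in time and diagonalizes $h$. Up to this
constant unitary change of basis, $\xi$ is a fractional linear function of $x$,
with coefficient matrix $W|_{z=0}W^{-1}=1+O(z)$ holomorphic at $z=0$. Its jump is
therefore also at most $C\sqrt L$, and (\ref{local}) holds for the coefficients
$\xi_k$.

By induction in (\ref{ric2}), $\xi_k$ is a polynomial of degree at most $2k$ in
$(v,v_4)$. Put $(v,v_4)=(2u,1-u^2)/(1+u^2)$ with $u\in\mathbb R^3$. Then
$(1+u^2)^{2k}\xi_k$ is a polynomial of degree at most $4k$ in $u$. Expansion in
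Legendre polynomials shows that its supremum on a cube $|u_i|\le\delta$ is at
most $C_\delta(4k+1)^3$ times its $L^2$ norm there. On a small cube both $v_4$
and $1+u^2$ are close to $1$. Hence for every $\epsilon>0$ there is a
$\delta>0$ such that
\begin{equation}\label{point}
\|\xi_k(t,v)\|\le C_\epsilon(1+\epsilon)^k\mu_k
\qquad\hbox{for all real $t$ and }|v|\le\delta .
\end{equation}

Fix $R<1/(4\gamma)$. By (\ref{mu}) and (\ref{point}), for all sufficiently small
$v$ the Borel transform
\begin{equation}\label{borel}
\phi_t(s)=\sum_{k\ge0}(-2i)^{k+1}\xi_{k+1}(t,v)\frac{s^k}{k!}
\end{equation}
converges on $|s|\le R$, uniformly in $t$. Equation (\ref{ric2}) shows that it
may be differentiated in $t$ term by term.

Choose a basis with $h={\rm diag}(1,-1)$. Let $V_\pm$ be the diagonal blocks of
$V$ and $q$ its upper right block, and regard $\phi$ as a $2N\times2N$ matrix.
Then (\ref{ric2}) becomes
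\begin{equation}\label{A}
\partial_t\phi=\partial_s\phi-\phi*(f^\dagger\phi)-iV_+\phi+i\phi V_-,
\qquad f(t)\equiv\phi_t(0)=iq(t),
\end{equation}
where $*$ is convolution on $[0,s]$. Since $\{h,V\}=-2v\cdot A$, the block
diagonal part of $V$ is $-h\,(v\cdot A)$. Therefore
\begin{equation}\label{g}
g_v(t)\equiv\tr f^\dagger f=2\Big[\sum_i\tr A_i^2-\tr(v\cdot A)^2\Big],
\end{equation}
where the traces on the right are over color.

Equation (\ref{A}) is a Dirac version of Simon's $A$-equation \cite{Simon}. The
next two formulas belong to inverse spectral theory; compare Dyson's determinant
formula \cite{Dyson} and the inverse problem solved in \cite{FKRS}. We derive
them directly from (\ref{A}).

\paragraph{b) A determinant formula.}
Fix $t_0<t_1<t_0+R$, and for $t\in[t_0,t_1]$ put $\ell=t_1-t$. On
$L^2(0,t_1-t_0)\otimes\mathbb C^{2N}$ define
\[
K\psi=1_{[0,\ell]}\,(\phi_t*\psi),\qquad \ev\psi=(\phi_t*\psi)(\ell),\qquad
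\Delta=1+K^\dagger K,\qquad J=f^\dagger K .
\]
Let $K'$ be defined like $K$, with $\partial_s\phi$ in place of $\phi$. Both are
Hilbert--Schmidt. Integrating $\partial_s|\phi*\psi|^2$ over $[0,\ell]$ gives
\begin{equation}\label{ee}
\ev^\dagger\ev=J+J^\dagger+K^\dagger K'+K'^\dagger K .
\end{equation}
So $J+J^\dagger$ is trace class. Its kernel is supported in $[0,\ell]^2$, is
continuous there, and equals $f^\dagger f$ on the diagonal. Hence
$\tr(J+J^\dagger)=\ell g_v(t)$ (see \cite{TI}).

Now differentiate $\Delta$ in $t$. The moving endpoint contributes
$-\ev^\dagger\ev$. By (\ref{A}), the kernel of $K$ changes at the rate
$K'-KJ-iV_+K+iKV_-$. Using (\ref{ee}),
\begin{equation}\label{Ddot}
\dot\Delta=-\Delta J-J^\dagger\Delta+i[\Delta,V_-].
\end{equation}
The operator
$\Delta^{-1}J^\dagger\Delta-J^\dagger=[\Delta^{-1}J^\dagger,\Delta-1]$ has zero
trace, and so has $\Delta^{-1}[\Delta,V_-]$. Thus
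$\partial_t\log\det\Delta=-\ell g_v(t)$. Since $\Delta=1$ at $t=t_1$, the
determinant with base point $t$ and length $\ell$ is
\begin{equation}\label{tau}
\tau_v(\ell)\equiv\det\Delta=\exp\int_0^\ell(\ell-s)\,g_v(t+s)\,ds,
\qquad0\le\ell<R .
\end{equation}

\paragraph{c) An inversion formula.}
Take $v=0$, so that $V_\pm=0$ and $f=-i\sigma\cdot A$. We claim that
\begin{equation}\label{inv}
f(t+\ell)=\phi_t(\ell)-\ev\,\Delta^{-1}K^\dagger\phi_t .
\end{equation}
Again we vary $t$ at fixed $t_1$. When operators act on $\phi$, we cut it off to
$[0,\ell]$. Put ${\sf u}=K^\dagger\phi$ and ${\sf g}=\Delta^{-1}{\sf u}$. Both
are supported in $[0,\ell]$, and there
\[
{\sf u}(s)=\int_s^\ell\phi(s'-s)^\dagger\phi(s')\,ds' .
\]
In $\dot{\sf u}$, the term $\partial_s\phi$ of (\ref{A}) produces a total
derivative in $s'$. Its upper limit cancels the moving endpoint, and its lower
limit gives $-f^\dagger\phi$. The convolution term gives
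$-J^\dagger{\sf u}-K^\dagger Kf^\dagger\phi$. Together with (\ref{Ddot}) this
yields
\[
\dot{\sf u}=-\Delta f^\dagger\phi-J^\dagger{\sf u},\qquad
\dot{\sf g}=-f^\dagger\phi+J{\sf g}.
\]
Because of the support of ${\sf g}$, we may write
$\ev{\sf g}=\int_0^{t_1-t_0}\phi_t(\ell-s){\sf g}(s)ds$ with fixed limits. Also
$\frac{d}{dt}\phi_t(\ell-s)=-(\phi*f^\dagger\phi)(\ell-s)$. Therefore
\[
\frac d{dt}\,\ev{\sf g}=-\ev J{\sf g}+\ev\dot{\sf g}=-\ev f^\dagger\phi
=\frac d{dt}\phi_t(\ell).
\]
The right side of (\ref{inv}) is thus independent of $t$. At $t=t_1$ it equals
$f(t_1)$, which proves the claim.

\subsection{Why a gauge field cannot be transparent}

Rescale $[0,\ell]$ to $[0,1]$. Then $K$ becomes the Volterra operator $K(\ell)$
with kernel $\ell\,\phi_t(\ell(s-s'))$, and $K^\dagger$ continues to complex
$\ell$ as $K(\bar\ell)^\dagger$. Both are holomorphic Hilbert--Schmidt families
in $|\ell|<R$. So $\tau_v$ is holomorphic in this disc, and the right side of
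(\ref{inv}) is holomorphic wherever $\tau_0\ne0$.

At a single velocity nothing more could be said. A reflectionless potential has
an entire determinant, whose zeros are the poles of the potential. But we have
(\ref{tau}) for all small $v$, and (\ref{g}) fixes the dependence on $v$. Let
$e_1,e_2,e_3$ be the coordinate vectors, and choose a small $\nu$ with $\nu^2$
irrational. By (\ref{g}), $\sum_ig_{\nu e_i}=(3-\nu^2)g_0$. Hence
\begin{equation}\label{key}
\sum_{i=1}^3\frac{\tau_{\nu e_i}'}{\tau_{\nu e_i}}
=(3-\nu^2)\frac{\tau_0'}{\tau_0},
\end{equation}
first for real $\ell\ge0$ and then throughout the disc. The residues on the left
are integers. At a zero of $\tau_0$ the residue on the right would be
irrational. {\bf Therefore $\tau_0$ has no zeros in $|\ell|<R$.} Each term on
the left has non-negative residues, so the $\tau_{\nu e_i}$ have no zeros
either.

By (\ref{inv}), $A$ now extends holomorphically to the disc of radius $R$ about
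any real $t$. The extension agrees with $A$ on $[t,t+R)$, so extensions with
nearby centers agree with each other. Thus $A$ is holomorphic in $|\im t|<R$.

We also need boundedness. Each $\xi_k$ has limits as $t\to\pm\infty$, and
(\ref{point}) is uniform in $t$. So $\phi_t$ depends continuously on
$t\in[-\infty,\infty]$. At $t=\pm\infty$, formula (\ref{tau}) gives
$\tau_0=\exp(g_0(\pm\infty)\ell^2/2)$, which has no zeros. For $R'<R$, the right
side of (\ref{inv}) is therefore continuous on the compact set
$[-\infty,\infty]\times\{|\ell|\le R'\}$, and so is bounded. Since $R$ was any
number below $1/(4\gamma)$, we have proved
\begin{equation}\label{lower}
T\ge1/(4\gamma).
\end{equation}

\subsection{The exact rates}

\paragraph{a) Proof of Theorem 1.}
Inequality (\ref{lower}) is trivial if $\gamma=\infty$, so it holds for every
pulse. The opposite inequality is an exponential adiabatic estimate, obtained by
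the standard shift of the time contour \cite{JP}.

Let $0<y<T$. The field $E$ is bounded in a slightly wider strip and decreases
rapidly on the real axis. The two-constants theorem, applied in rectangles of
fixed size, shows that it decreases rapidly and uniformly for
$0\le\im t\le y$. Hence
\[
I(y)=\int\|V(t+iy)-V(t)\|\,dt<\infty .
\]
For real $\omega$ the evolution operator satisfies
$\|U(t+iy,-t+iy)\|\le e^{I(y)}$. We factor it as
\[
U(t+iy,t)\;U(t,-t)\;U(-t,-t+iy).
\]
As $t\to\infty$, the outer factors tend to $e^{yH(+\infty)}$ and
$e^{-yH(-\infty)}$. For $\omega\ge\rho$ all the energies have modulus at least
$\omega-\sup\|V\|$. Taking the block from negative to positive energy, we get
\begin{equation}\label{b}
\|b\|\le\exp\big[I(y)-2y(\omega-\sup\|V\|)\big].
\end{equation}
Since $\|x^{\rm in}\|\le1$, we have $L\le C\|b\|^2\le C_ye^{-4y|\omega|}$. The
sum rule (\ref{sum}) gives $\gamma\le1/(4y)$. Letting $y\to T$ completes the
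proof. \hfill$\square$

\paragraph{b) The upper bound in Theorem 2.}
Let $\Omega<\infty$. Then $E$ is entire of exponential type $\Omega$. The
Plancherel--P\'olya inequality \cite{Boas} bounds the $L^1$ norm of each matrix
element on the line $\im t=y$ by $e^{\Omega|y|}$ times its $L^1$ norm on the
real axis. So $I(y)\le Ce^{\Omega y}$. Choosing $y=\Omega^{-1}\log\omega$ in
(\ref{b}) gives
\[
L\le\exp\big[C|\omega|-(4/\Omega)\,|\omega|\log|\omega|\big].
\]
In (\ref{sum}), the region $|\omega|<D/\log^2D$ contributes at most
$C(D/\log^2D)^D$, which is negligible. Outside it,
$L\le\exp[-(4/\Omega-o(1))|\omega|\log D]$. Hence
$|c_D|\le D!\,[(\Omega+o(1))/(4\log D)]^D$, that is, $\lambda\le\Omega/4$.

\paragraph{c) The lower bound in Theorem 2.}
Let $\lambda<\infty$, and choose $4\lambda<\kappa'<\kappa$. We take the base
point $t=0$, and $v=0$ or $v=\nu e_i$ with $\nu$ small and $\nu^2$ irrational.
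By (\ref{mu}) and (\ref{point}),
\begin{equation}\label{ent}
\|\phi^{(k)}(0)\|\le C\,k!\,\Big(\frac{\kappa'}{\log(k+2)}\Big)^k .
\end{equation}
So $\phi$ and $\tau_v$ are entire, and by (\ref{key}) $\tau_v$ has no zeros. We
now bound its growth.

Let ${\cal I}$ denote integration from $0$, acting on $L^2(0,1)$. Then
\[
K(\ell)=\sum_{k\ge0}\phi^{(k)}(0)\,(\ell{\cal I})^{k+1},\qquad
\|{\cal I}^{k+1}\|_{\rm HS}\le1/k! .
\]
Put $k_0=\lceil e^{\kappa|\ell|}\rceil$. By (\ref{ent}), the terms with
$k\ge k_0$ have total Hilbert--Schmidt norm at most
$C|\ell|\sum(\kappa'/\kappa)^k\le C|\ell|$. Estimating the other terms one by
one gives
\[
\log(1+\|K\|)\le Ck_0\log(2+|\ell|).
\]

In the terms with $k<k_0$, replace ${\cal I}$ by
${\cal I}_0={\cal I}-\frac12\int_0^1$. The resulting change in $K$ has rank at
most $2Nk_0$, because its range is spanned by the functions ${\cal I}_0^j1$,
$j<k_0$, times constant vectors. The operator ${\cal I}_0$ is anti-Hermitian,
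with simple eigenvalues $1/(i\pi j)$ for odd integers $j$. On the $j$-th
eigenspace the modified sum has norm at most
\[
C\zeta\sum_{k<k_0}(2\kappa'k_0\zeta)^k,\qquad\zeta=\frac{|\ell|}{\pi|j|}.
\]
This is at most $2C\zeta$, except for $O(1+k_0|\ell|)$ values of $j$.

So $K(\ell)$ is the sum of an operator of rank at most $C(1+|\ell|)k_0$ and an
operator of Hilbert--Schmidt norm at most $C|\ell|$. It follows that
$Y=K(\bar\ell)^\dagger K(\ell)$ is the sum of an operator of rank at most
$C(1+|\ell|)k_0$ and an operator of trace norm at most $C|\ell|^2$. Weyl's
inequality $|\det(1+Y)|\le\prod_j(1+s_j(Y))$, where the $s_j$ are the singular
values \cite{TI}, now gives
\[
\log|\tau_v(\ell)|\le C(1+|\ell|)^2e^{2\kappa|\ell|}.
\]

The function $\log\tau_v$ is entire, and we have just bounded its real part from
above. The Borel--Carath\'eodory inequality, with radii $|\ell|$ and
$|\ell|+1$, shows that it has exponential type at most $2\kappa$. The same is
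then true of $g_v=(\log\tau_v)''$, of
$\tr A_i^2=(g_0-g_{\nu e_i})/(2\nu^2)$, and of $\partial_t\tr A_i^2$. Here we
use that $A$ is entire, which follows from Theorem 1 because $\gamma=0$. The
Paley--Wiener theorem gives $\Omega_2\le2\kappa$, and so $\Omega_2\le8\lambda$.

For $N=1$, the entire function $A_i$ has a square of type at most $2\kappa$.
Hence $A_i$ and $E_i$ have type at most $\kappa$, and $\Omega\le4\lambda$.
\hfill$\square$

\section{In place of a conclusion}

\subsection{General summary}

{\bf For every pulse, the expansion in operator dimension diverges at every
value of the mass.} The sum rule gives three further conclusions.

a) \emph{Sign.} The $c_D$ are not exponentially bounded. By (\ref{sum2}), the
non-negative function $\im\Gamma$ is therefore positive on a subset of
$m>2\rho$ of positive measure. The integral in (\ref{sum2}) then dominates the
error term, so $c_D>0$ for all large even $D$. If $0<T<\infty$, Pringsheim's
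theorem shows that the Borel transform $\sum c_Ds^D/D!$ is singular at $s=4T$,
on the integration path. The series is not Borel summable in the ordinary sense.

b) \emph{Pair creation.} A bound $\im\Gamma\le Ce^{-Sm}$ implies $\gamma\le1/S$
by (\ref{sum2}). Together with Theorem 1 and (\ref{b}), this gives
\begin{equation}\label{rate}
\limsup_{m\to\infty}\frac1m\log\im\Gamma(m)=-4T .
\end{equation}
Interference cannot lower this exponent, and it does not depend on the amplitude
of the field. As a check, take $E=E_0\,{\rm sech}^2(t/t_*)$, for which
$T=\pi t_*/2$. Then (\ref{rate}) gives $e^{-2\pi mt_*}$, which is the large-mass
limit of the known exponent \cite{DHa}.

c) \emph{Truncation.} Reference \cite{Z} asks how many terms should be kept and
what uncertainty remains. Let $0<T<\infty$. By Theorem 1, the terms with
$D\approx4Tm$ are at most $e^{-4Tm+o(m)}$. Every partial sum is real, so its
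error is at least $\im\Gamma$. By (\ref{rate}), no choice of truncation order
achieves a better exponent than $e^{-4Tm}$ for all large $m$.

Our results concern the fermion determinant in a classical homogeneous
background. They do not cover loops of the light fields or spatially varying
backgrounds. They describe the sum of all operators of a given dimension, and
not the coefficient of one operator in a chosen basis.

\subsection{Cosmological backgrounds}

Theorem 2 shows that a suitably shaped gauge pulse reduces the factorial by a
factor $(\log D)^{-D}$. Theorem 3 says that no expansion history can do this.
The reason is that slow particles probe the scale factor as a function of proper
time $t$, while fast particles probe it as a function of conformal time $\eta$,
where $d\eta=dt/a$. The functions $\eta(t)$ and $t(\eta)$ cannot both have a
large radius of convergence unless they are nearly linear. We now prove
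Theorem 3 in this way.

\paragraph{a) Two time variables.}
Assume $\gamma<\infty$ and fix a time $t_0$. A rescaling of the comoving
coordinates multiplies all the $c_D$ by one constant, so we may take $a(t_0)=1$.
By rotation invariance it is enough to consider $v=(0,0,\sin\theta)$ and
$v_4=\cos\theta$. Then
\[
\En^2=\cos^2\theta+a^{-2}\sin^2\theta,\qquad M_\pm=\pm\omega\En,\qquad
B_\pm=\pm i{\sf b}\,\sigma_3,\qquad
{\sf b}=\frac{\sin\theta\cos\theta\;\partial_ta^{-1}}{2\En^2}.
\]
With $x_k=y_k\sigma_3$, equation (\ref{ric}) becomes
\begin{equation}\label{rec}
2\En y_1=-i{\sf b},\qquad
2\En y_{k+1}=i\dot y_k-i{\sf b}\sum_{j=1}^{k-1}y_jy_{k-j}.
\end{equation}
By induction, $\En^{3k}y_k$ is a homogeneous polynomial of degree $2k$ in
$\sin\theta$ and $\cos\theta$, odd in each.

To first order about $\theta=0$ or $\theta=\pi/2$, the nonlinear term in
(\ref{rec}) drops out. At these two points $\En=1$ and $\En=1/a$ respectively.
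Therefore
\begin{equation}\label{ends}
|\partial_\theta y_k|_{\theta=0}=2^{-k-1}|\partial_t^ka^{-1}|,\qquad
|\partial_\theta y_k|_{\theta=\pi/2}=2^{-k-1}|\partial_\eta^ka| .
\end{equation}

At $t=t_0$ we have $\En=1$, so $e^{2ik\theta}y_k$ is a polynomial of degree at
most $2k$ in $e^{2i\theta}$. The bound (\ref{local}) and the parities of $y_k$
give
\[
\int_0^{2\pi}|\sin\theta\,\cos^k\theta\;y_k|^2\,d\theta\le C\mu_k^2 .
\]
The geometric means of $|\sin\theta|$ and $|\cos\theta|$ are both $1/2$. By
Jensen's inequality, the geometric mean of $|y_k|$ is at most $C2^k\mu_k$. A
polynomial of degree $n$ is bounded on the unit circle by $2^n$ times its
geometric mean, as one sees by factoring it. So $|y_k|\le C8^k\mu_k$.
Bernstein's inequality $|\partial_\theta y_k|\le2k\max|y_k|$ and (\ref{ends})
now give, at $t_0$,
\[
|\partial_t^ka^{-1}|+|\partial_\eta^ka|\le Ck\,16^k\mu_k .
\]
By (\ref{mu}), {\bf the Taylor series of $\eta(t)$ and of its inverse $t(\eta)$
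both have radius of convergence at least $1/(32\gamma)$.}

\paragraph{b) The Hubble rate.}
Place the origins of $t$ and $\eta$ at $t_0$. Let $F$ and $G$ be the sums of the
two series. Then $G\circ F={\rm id}$ near $0$, $F'(0)=1$, and
$F''(0)=-\dot a(t_0)$.

For $R<1/(32\gamma)$, let ${\cal U}$ be the component containing $0$ of the set
$\{|t|<R,\ |F(t)|<R\}$. It is simply connected by the maximum principle. The
identity $G\circ F={\rm id}$ holds throughout ${\cal U}$, so $F$ is univalent
there.

Let $Z_1$ be the Riemann map from the unit disc onto ${\cal U}$, with $Z_1(0)=0$
and $Z_1'(0)=d>0$. Put $Z_2=F\circ Z_1$. Both maps are univalent and have
derivative $d$ at the origin. Bieberbach's inequality gives
$|Z_j''(0)|\le4d$. Since $Z_2''(0)=F''(0)d^2+Z_1''(0)$, we get
\begin{equation}\label{bieb}
|F''(0)|\le8/d .
\end{equation}

To bound $d$ from below we use two standard facts about a univalent function $Z$
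with $Z(0)=0$ \cite{Duren}. The growth theorem says that
${\cal M}(s)\equiv\max_{|\zeta|=s}|Z|\le|Z'(0)|\,s/(1-s)^2$. Prawitz's inequality
says that the mean of $|Z|^p$ on $|\zeta|=r$ is at most
$p\int_0^r{\cal M}(s)^ps^{-1}ds$. With $p=1/4$, the mean of $|Z_j|^{1/4}$ on any
such circle is at most
\[
\frac{d^{1/4}}4\int_0^1s^{-3/4}(1-s)^{-1/2}ds<\frac43\,d^{1/4}.
\]
On the other hand, $\max(|Z_1|,|Z_2|)\to R$ uniformly as $|\zeta|\to1$, by the
definition of ${\cal U}$. Hence $R^{1/4}\le\frac83d^{1/4}$, and so $d\ge R/64$.

By (\ref{bieb}), $|\dot a(t_0)|\le512/R$. Letting $R\to1/(32\gamma)$ gives
$|\dot a/a|\le2^{14}\gamma$ at the arbitrary time $t_0$. This proves Theorem 3.
\hfill$\square$

\medskip
The sum rule applies as in Section 3.1. In every universe of our class,
$c_D>0$ for all large even $D$, and
\[
\limsup_{m\to\infty}\frac1m\log\im\Gamma(m)\ge-\frac{2^{14}}{\max|\dot a/a|}.
\]
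{\bf No such expansion history suppresses the production of heavy fermions faster
than a Boltzmann factor whose temperature is a fixed multiple of the maximal
Hubble rate.} We have not tried to optimize the constant $2^{14}$, and we do not
know its best value.

\end{document}
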